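\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Finite quotients and discriminants]{Finite quotients of arithmetic groups and discriminants of Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka proved that a higher rank $S$-arithmetic group with the congruence
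subgroup property has the same profinite completion as only finitely many
other higher rank $S$-arithmetic groups. We give a short proof, in which the
profinite completion is used to bound the discriminant of a Lie ring. It needs
no superrigidity, no volume formula and no finiteness theorem for lattices of
bounded covolume.
\end{abstract}
\maketitle

\section{Introduction}

A genus of integral quadratic forms contains finitely many classes for two
reasons: the local data fix the discriminant, and Hermite's reduction leaves
finitely many classes of given rank and non-zero discriminant. For a finitely
generated group $\Gamma$, the role of the local data is played by the profinite
completion $\wh\Gamma$. Finiteness of the genus was proved by Pickel
\cite{Pic71} for nilpotent groups, by Grunewald, Pickel and Segal \cite{GPS80}
for polycyclic-by-finite groups, and by Aka \cite{Aka12} for $S$-arithmetic
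groups with the congruence subgroup property. We show that Aka's theorem can be
proved in much the same way as the statement about quadratic forms.

As in \cite[\S2.2]{Aka12}, let $\cA$ be the family of groups $\Gamma$, given
together with data $(G,k,S)$, such that:
\begin{enumerate}
\item $k$ is a number field and $G\subset\GL_n$ is a simply connected,
absolutely almost simple $k$-group;
\item $S$ is a finite set of places of $k$ containing the Archimedean ones,
and $\Gamma$ is a subgroup of $G(\bar k)$ commensurable with $G(\cO_{k,S})$;
\item $\sum_{v\in S}\operatorname{rank}_{k_v}G\ge2$.
\end{enumerate}
Put $\cA_\Gamma=\{\Lambda\in\cA:\wh\Lambda\cong\wh\Gamma\}$. The main theorem is
the following.

\begin{thm}[{\cite[Theorem 2]{Aka12}}]\label{thm:main}
If $\Gamma\in\cA$ has the congruence subgroup property, then the groups in
$\cA_\Gamma$ fall into finitely many isomorphism classes.
\end{thm}

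Aka conjectures that the hypothesis on $\Gamma$ can be dropped. We do not settle
this. Without the hypothesis he shows that $\cA_\Gamma$ meets finitely many
commensurability classes \cite[Theorem 3]{Aka12}, and our argument passes
through a sharper form of that statement.

\begin{thm}\label{thm:over}
For every $\Gamma\in\cA$ there are $\Delta_1,\dots,\Delta_r\in\cA$ such that each
$\Lambda\in\cA_\Gamma$ is isomorphic to a finite-index subgroup of some $\Delta_i$.
\end{thm}

The same tools show that there is no uniform bound in Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 4]{Aka12}}]\label{thm:unbounded}
The number of isomorphism classes in $\cA_\Gamma$ is unbounded as $\Gamma$ ranges
over the members of $\cA$ with the congruence subgroup property.
\end{thm}

The idea is as follows. Inside the Lie algebra of each $\Lambda\in\cA_\Gamma$ we
find a Lie ring whose Killing form has discriminant bounded in terms of
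$\Gamma$. By an elementary argument there are finitely many such rings. The ring
determines at once the number field, the algebraic group and, up to finitely
many choices, a group $\Delta$ containing $\Lambda$ with finite index. Under the
congruence subgroup property, $[\Delta:\Lambda]$ is determined by $\Delta$ and
$\wh\Gamma$, because automorphisms of a semisimple Lie algebra have determinant
$\pm1$.

In \cite{Aka12} the commensurability class is controlled by Margulis'
superrigidity, Chebotarev's theorem and the global finiteness theorem of Borel
and Serre. The rest of that proof uses Margulis' normal subgroup theorem, Pink's
theorem on compact subgroups, Prasad's volume formula, Borel's finiteness theorem
for lattices of bounded covolume, and Lubotzky's characterization of the
congruence subgroup property. Kammeyer, Kionke and K\"ohl
\cite[Remark 4.6]{KKK24} give a second proof under a stronger form of the
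hypothesis, using adelic superrigidity, Tamagawa numbers, the metaplectic kernel
and again Borel's theorem. Our proof of Theorem \ref{thm:main} invokes none of
these results; it rests on the classical facts listed in \S\ref{sub:facts}.
Superrigidity appears in one paragraph, which serves only to extend Theorem
\ref{thm:over} to groups without the congruence subgroup property.

Several ideas are borrowed. The local Lie algebras $L_p^\Gamma$ are Aka's, and
the passage from groups to Lie rings goes back to Pickel. Lemma
\ref{lem:hermite} is a consequence of the theorem of Borel and Harish-Chandra on
integral points of closed orbits, and our direct proof adapts their argument
\cite[\S\S5--6]{BHC62}. That the congruence subgroup property controls linear
representations was observed in \cite[\S16]{BMS67}. The transfer of integrality
through a profinite completion, as in Proposition \ref{prop:local}, is developed
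much further in \cite{BMRS20,MS26}. The Killing form is used to compare $p$-adic
volumes in \cite{NSS20} and \cite{KKK24}. What we add is the use of the
discriminant to produce the groups $\Delta_i$, and the resulting short route to
Theorem \ref{thm:main}.

Preliminaries are collected in \S\ref{sec:prelim}. Theorem \ref{thm:over} is
proved in \S\ref{sec:over} and Theorem \ref{thm:unbounded} in
\S\ref{sec:examples}. The index is treated in \S\ref{sec:index}, and Theorem
\ref{thm:main} follows in \S\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Groups and Lie algebras}\label{sub:notation}

Homomorphisms of profinite groups are continuous, and ``almost all'' means all
but finitely many. Removing from $S$ a finite place $v$ with $G(k_v)$ compact
does not change the commensurability class of $G(\cO_{k,S})$. So we assume, as
in \cite{Aka12}, that $S$ contains no such place.

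Let $(\Gamma,G,k,S)\in\cA$ and let $\fg$ be the $k$-Lie algebra of $G$. We regard
$\fg$ as a semisimple Lie algebra \emph{over $\bQ$}. The field $k$ is then its
centroid, that is, the ring of $\bQ$-linear maps $\fg\to\fg$ commuting with
$\ad\fg$. Indeed, the centroid of a perfect Lie algebra is commutative, so its
elements are $k$-linear, and they are scalars by absolute simplicity.

For a finite place $v$ put $\fg_v=\fg\otimes_kk_v$. For a prime $p$ we have a
decomposition of semisimple $\bQ_p$-Lie algebras
\[
\fg\otimes_\bQ\bQ_p=L_p^\Gamma\oplus R_p^\Gamma,\qquad
L_p^\Gamma=\bigoplus_{v\mid p,\ v\notin S}\fg_v,\qquad
R_p^\Gamma=\bigoplus_{v\mid p,\ v\in S}\fg_v .
\]
The prime $p$ is \emph{full} for $\Gamma$ if $R_p^\Gamma=0$. A second member of
$\cA$ will always be written $(\Lambda,H,l,T)$, with Lie algebra $\fh$.

\subsection{Classical facts}\label{sub:facts}

\begin{itemize}
\item[(F1)] $\Gamma$ is finitely generated, $\Gamma\cap G(k)$ is a lattice in
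$\prod_{v\in S}G(k_v)$, and $\Ad\Gamma$ is commensurable with the group of
$\cO_{k,S}$-points of the adjoint group $\Ad G$ \cite[\S5.4]{PR94}.
\item[(F2)] Strong approximation: $G(\cO_{k,S})$ is dense in
$\prod_{v\notin S}G(\cO_v)$ \cite[Theorem 7.12]{PR94}.
\item[(F3)] For almost all $v$, the group $G(\cO_v)$ is generated by its pro-$p$
subgroups, where $v\mid p$. (Reduction modulo $v$ has pro-$p$ kernel and maps
onto the points of a simply connected semisimple group over a finite field.
These are generated by unipotent elements \cite[\S12]{St68}.)
\item[(F4)] Up to isomorphism there are finitely many semisimple Lie algebras of
given dimension over $\bQ_p$ \cite[III, \S4]{Se97}.
\item[(F5)] A finitely generated integral domain of characteristic zero embeds
in $\bZ_q$ for some prime $q$ \cite{Ca76}.
\item[(F6)] In characteristic zero, a semisimple subalgebra of $\mathfrak{gl}_m$
is the Lie algebra of an algebraic subgroup of $\GL_m$ \cite[\S7]{Bo91}.
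\end{itemize}
We also use basic $p$-adic Lie theory \cite{DDMS}. In particular, closed
subgroups and quotients of $p$-adic Lie groups are Lie groups, continuous
homomorphisms are analytic, and a compact $p$-adic Lie group has a torsion-free
open normal pro-$p$ subgroup.

\subsection{The adjoint action}

\begin{lem}\label{lem:adjoint}
Let $(\Gamma,G,k,S)\in\cA$.
\begin{enumerate}
\item $\Ad\Gamma$ preserves $\fg$.
\item For a finite place $v$, the action of $\Gamma$ on $\fg_v$ is bounded if and
only if $v\notin S$.
\item The action on $L_p^\Gamma$ extends to a homomorphism
$\rho_p^\Gamma\colon\wh\Gamma\to\GL(L_p^\Gamma)$. The map $\ad$ identifies
$L_p^\Gamma$ equivariantly with the Lie algebra of $\rho_p^\Gamma(\wh\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite-index normal subgroup of $\Gamma$ lies in $G(k)$, and it is Zariski
dense by (F2). Conjugation by $\gamma\in\Gamma$ preserves this dense set of
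$k$-points, so it is defined over $k$. This gives (1).

Boundedness is clear for $v\notin S$. If it held for some $v\in S$, a
finite-index subgroup of $\Gamma$ would lie in
$G(\cO_v)\times\prod_{w\in S\setminus\{v\}}G(k_w)$. As $G(k_v)$ is not compact,
this open subgroup of $\prod_{w\in S}G(k_w)$ has infinite index. So it contains
no lattice of that group, contrary to (F1). This gives (2), and (3) follows from
(2) and (F2).
\end{proof}

\subsection{The congruence subgroup property}

Put $\Gamma_0=\Gamma\cap G(\cO_{k,S})$. The group $\Gamma$ has the
\emph{congruence subgroup property} (CSP) if the natural map
$\wh{\Gamma_0}\to\prod_{v\notin S}G(\cO_v)$ has finite kernel. In that case, by
(F2), it identifies an open subgroup of $\wh\Gamma$ with an open subgroup of the
product. Hence $\wh\Gamma$ has an open subgroup
\begin{equation}\label{eq:K}
K=\prod_{q\text{ prime}}K_q,\qquad
K_q\text{ open in }\prod_{v\mid q,\ v\notin S}G(\cO_v),
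\end{equation}
on which $\rho_p^\Gamma$ is the adjoint action of the factor $K_p$. By (F3),
after replacing finitely many $K_q$ by open pro-$q$ subgroups, we may assume that
\emph{every $K_q$ is generated by its pro-$q$ subgroups}.

\subsection{A lemma on Lie rings}

An \emph{order} in a semisimple Lie algebra over $\bQ$ (or $\bQ_p$) is a full
$\bZ$-lattice (or $\bZ_p$-lattice) $A$ closed under the bracket. Every full
lattice has a multiple which is an order. The \emph{discriminant} $\disc A$ is
the determinant of the Killing form $\kappa$ in a basis of $A$. It is a non-zero
integer (or a non-zero element of $\bZ_p$, defined up to a unit).

\begin{lem}\label{lem:hermite}
The orders of given rank $n$ and given discriminant $D$ in semisimple Lie
algebras over $\bQ$ fall into finitely many isomorphism classes of Lie rings.
\end{lem}

\begin{proof}
Let $A$ be such an order. In this proof ``bounded'' means bounded in terms of $n$
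and $D$. Call a basis of $A\otimes\bR$ \emph{good} if its structure constants are
bounded. If two bases are related by a bounded matrix with determinant bounded
away from $0$, and one is good, then so is the other. It suffices to find a good
$\bZ$-basis of $A$, since its structure constants are integers.

Let $\theta$ be a Cartan involution of $A\otimes\bR$, so that
$\langle x,y\rangle=-\kappa(x,\theta y)$ is an inner product. The adjoint of
$\ad x$ is $-\ad\theta x$. Hence $|x|$ is the Hilbert--Schmidt norm of $\ad x$,
and $|[x,y]|\le|x||y|$. As $\det\theta=\pm1$, the covolume of $A$ is $|D|^{1/2}$.

Choose a $\bZ$-basis $(e_i)$ of $A$ for which the product of the lengths
$\lambda_i=|e_i|$ is minimal. Then, with $C$ depending only on $n$,
\begin{equation}\label{eq:reduced}
\lambda_1\cdots\lambda_n\le C|D|^{1/2},\qquad
|\langle e_i,e_j\rangle|\le\lambda_j^2 .
\end{equation}
The first is Hermite's inequality for Euclidean lattices. The second holds
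because $|e_i\pm e_j|\ge|e_i|$ for $i\ne j$.

Write $[e_i,e_j]=\sum_mc_{ij}^me_m$. Cramer's rule, Hadamard's inequality and
\eqref{eq:reduced} give $|c_{ij}^m|\le C\lambda_i\lambda_j/\lambda_m$. Since
$c_{ij}^m$ is an integer,
\[
|c_{ij}^m|\le|c_{ij}^m|^2\le C^2\lambda_i^2\lambda_j^2/\lambda_m^2 .
\]
This says that the basis $f_i=e_i/\lambda_i^2$ is good. The matrix
$(\kappa(f_i,f_j))$ is therefore bounded, and its determinant has absolute value
$|D|/\prod\lambda_i^4\ge C^{-4}|D|^{-1}$. So the $\kappa$-dual basis $(f_j^*)$ is
good. As $\theta$ is an automorphism, the basis $g_j=-\theta f_j^*$ is good too.
Now $\langle f_i,g_j\rangle=\delta_{ij}$, whence
\[
e_i=\sum_j\langle e_i,f_j\rangle\,g_j
   =\sum_j\frac{\langle e_i,e_j\rangle}{\lambda_j^2}\,g_j .
\]
By \eqref{eq:reduced}, this matrix has entries in $[-1,1]$ and determinant
$|D|/\prod\lambda_j^2\ge C^{-2}$. Thus $(e_i)$ is good.
\end{proof}

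\section{Finiteness up to finite index}\label{sec:over}

Fix $(\Gamma,G,k,S)\in\cA$ and put $d=\dim_\bQ\fg$. For each
$\Lambda\in\cA_\Gamma$ we identify $\wh\Lambda$ with $\wh\Gamma$ by an arbitrary
isomorphism. The next proposition is all that we need from this identification.
We first derive Theorem \ref{thm:over} from it, and prove it in
\S\ref{sub:local}.

\begin{prop}\label{prop:local}
Let $\Lambda\in\cA_\Gamma$.
\begin{enumerate}
\item For every $p$ there is a $\wh\Gamma$-equivariant surjection of Lie algebras
$\pi_p\colon L_p^\Gamma\to L_p^\Lambda$. In particular $\dim_\bQ\fh\le d$.
\item Every prime which is full for $\Gamma$ is full for $\Lambda$.
\end{enumerate}
\end{prop}

\subsection{An order of bounded discriminant}

For an order $A\subset\fh$, let $A_p$ denote the projection of $A\otimes\bZ_p$ to
$L_p^\Lambda$.

\begin{lem}\label{lem:order}
There is an integer $D\ge1$ such that every $\Lambda\in\cA_\Gamma$ admits an order
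$A\subset\fh$ for which $\disc A$ divides $D$ and every $A_p$ is
$\Lambda$-invariant.
\end{lem}

\begin{proof}
Finite generation gives the following, for any $\Lambda\in\cA$ and any order
$B\subset\fh$:
\begin{itemize}
\item[$(*)$] almost every $p$ is full for $\Lambda$ and is such that
$B\otimes\bZ_p$ is $\Lambda$-invariant and has unit discriminant.
\end{itemize}
A compact group preserves a lattice, so each $L_p^\Gamma$ contains a
$\wh\Gamma$-invariant order $M_p$. By $(*)$ for $\Gamma$, we can arrange that
$\disc M_p$ is a unit for almost all $p$. If $p$ is full for $\Gamma$, put
$a_p=0$. Otherwise use (F4) to choose $a_p$ such that every semisimple
$\bQ_p$-Lie algebra of dimension at most $d$ has an order with discriminant
dividing $p^{a_p}$. Let $D\ge1$ be divisible in $\bZ_p$ by $p^{a_p}\disc M_p$ for
every $p$.

Now let $\Lambda\in\cA_\Gamma$. Then $\pi_p(M_p)$ is a $\Lambda$-invariant order
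in $L_p^\Lambda$, and its discriminant divides $\disc M_p$. Indeed,
$L_p^\Gamma\cong L_p^\Lambda\oplus\ker\pi_p$ as Lie algebras, and $M_p$ is
contained in the direct sum of its two projections, both of which are orders.
Also, $R_p^\Lambda$ has dimension at most $d$ and vanishes when $p$ is full for
$\Gamma$. So it has an order $M_p'$ with discriminant dividing $p^{a_p}$.

Take any order $B\subset\fh$. Let $A$ be the lattice in $\fh$ with
$A\otimes\bZ_p=\pi_p(M_p)\oplus M_p'$ at the finitely many primes excluded in
$(*)$, and $A\otimes\bZ_p=B\otimes\bZ_p$ at all other primes. The required
properties of $A$ are local, and they hold at every prime.
\end{proof}

\subsection{Proof of Theorem \ref{thm:over} from Proposition \ref{prop:local}}

Let $(\Lambda,H,l,T)\in\cA_\Gamma$, take $A$ as in Lemma \ref{lem:order}, and put
\[
\Delta=\{h\in H(\bar l):\ \Ad(h)\fh=\fh,\ \ \Ad(h)A_p=A_p\text{ for all }p\}.
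\]
Then $\Lambda\subset\Delta$. To see that the index is finite, fix an $l$-basis of
$\fh$, and let $E_w$ be its $\cO_w$-span in $\fh_w$. For almost all $p$ we have
$A_p=\bigoplus_{w\mid p}E_w$, so $\Delta$ preserves $E_w$ for almost all $w$. For
each remaining $w\notin T$, the action of $\Delta$ on $\fh_w$ is bounded, so a
finite-index subgroup preserves $E_w$. Hence a finite-index subgroup of
$\Ad\Delta$ consists of $\cO_{l,T}$-points of $\Ad H$. By (F1),
$[\Ad\Delta:\Ad\Lambda]<\infty$. As $\Ad$ has finite kernel,
$[\Delta:\Lambda]<\infty$, and so $\Delta\in\cA$.

By Lemma \ref{lem:hermite}, the rings $A$ that occur fall into finitely many
isomorphism classes. The ring $A$ determines $\fh=A\otimes\bQ$, hence its centroid
$l$, hence the $l$-Lie algebra $\fh$, and hence the simply connected group $H$
with its adjoint action. Given these, Proposition \ref{prop:local}(2) leaves
finitely many choices for $T$. Since $\Delta$ is defined in terms of $A$, $l$,
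$H$ and $T$, finitely many groups $\Delta$ occur up to isomorphism. \qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sub:local}

The following lemma will be applied to $\Gamma$ only, and never to $\Lambda$. We
write $\rho_p=\rho_p^\Gamma$.

\begin{lem}\label{lem:quotient}
For every prime $p$ and every continuous homomorphism
$\sigma\colon\wh\Gamma\to\GL_m(\bQ_p)$, there is a $\wh\Gamma$-equivariant
surjection of Lie algebras $L_p^\Gamma\to\Lie\sigma(\wh\Gamma)$.
\end{lem}

\begin{proof}
It suffices to show that $\sigma(\ker\rho_p)$ is finite. For then the compact
$p$-adic Lie group $(\rho_p,\sigma)(\wh\Gamma)$ projects onto $\rho_p(\wh\Gamma)$
with finite kernel, so its Lie algebra is $L_p^\Gamma$, and the second projection
induces the required map.

\emph{Suppose that $\Gamma$ has CSP.} In the notation of \eqref{eq:K}, the group
$\prod_{q\ne p}K_q$ has finite index in $\ker\rho_p$. Let $X$ be its image under
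$\sigma$. For $q\neq p$, the normal subgroup $\sigma(K_q)$ of $X$ is virtually
pro-$q$ and virtually pro-$p$, hence finite. The finite subgroups of $X$ have
bounded order, because $X$ is virtually torsion-free. So the groups $\sigma(K_q)$
together generate a finite group. It is dense in $X$, and $X$ is finite.

\emph{The general case (not needed for Theorems \ref{thm:main} and
\ref{thm:unbounded}).} Superrigidity \cite[Theorem 6, p.~5]{Mar91} says that
$\sigma$ agrees, on a finite-index subgroup $\Gamma_1$ of $\Gamma_0$, with a
morphism of algebraic $\bQ_p$-groups $\phi\colon\Res_{k/\bQ}G\to\GL_m$. Over
$\bQ_p$, the source is the product of the groups $\Res_{k_v/\bQ_p}G$ with
$v\mid p$. If $\phi$ is non-trivial on the factor at $v$, then $d\phi$ embeds the
simple Lie algebra $\fg_v$ in $\mathfrak{gl}_m(\bQ_p)$, equivariantly for
$\Gamma_1$. As $\sigma(\Gamma_1)$ is bounded, Lemma \ref{lem:adjoint}(2) gives
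$v\notin S$. By continuity, $\sigma|_{\wh{\Gamma_1}}$ therefore factors through
the natural map $\wh{\Gamma_1}\to\prod_{v\mid p,\,v\notin S}G(k_v)$. That map
sends $\wh{\Gamma_1}\cap\ker\rho_p$ into the centre, which is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For (1), apply Lemma \ref{lem:quotient} to $\sigma=\rho_p^\Lambda$ and use Lemma
\ref{lem:adjoint}(3). Taking $p$ full for $\Lambda$ gives $\dim_\bQ\fh\le d$.

For (2), let $p$ be full for $\Gamma$. Consider
\[
\tau\colon\Lambda\to\GL(\fg\otimes\bQ_p)\times\GL(\fh\otimes\bQ_p),\qquad
\tau(\lambda)=(\rho_p(\lambda),\Ad\lambda),
\]
and let $Y$ be the Zariski closure of $\tau(\Lambda)$. We claim that $\dim Y\le d$.

The matrix entries of $\tau(\Lambda)$ lie in a finitely generated ring, which
embeds in some $\bZ_q$ by (F5). This turns $\tau$ into a representation
$\sigma\colon\Lambda\to\GL_m(\bZ_q)$. The Zariski closure of $\sigma(\Lambda)$ has
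dimension $\dim Y$, since Zariski closure commutes with extension of the base
field. Extend $\sigma$ to $\wh\Lambda=\wh\Gamma$. By Lemma \ref{lem:quotient},
$\Lie\sigma(\wh\Gamma)$ is semisimple of dimension at most $d$. By (F6), an open
subgroup of $\sigma(\wh\Gamma)$ lies in an algebraic group of dimension at most
$d$. This proves the claim.

The image of $Y$ under the first projection is Zariski closed. So it contains
$\rho_p(\wh\Gamma)$, a $p$-adic Lie group of dimension $d$. By the claim, the
first projection has finite kernel on $Y$. It is thus a finite morphism, and so
it is proper on $Y(\bQ_p)$. Since $\rho_p(\Lambda)$ is bounded, $\tau(\Lambda)$ is
bounded. Hence $\Lambda$ acts boundedly on $\fh\otimes\bQ_p$, and $p$ is full for
$\Lambda$ by Lemma \ref{lem:adjoint}(2).
\end{proof}

\section{Examples}\label{sec:examples}

This section is not used later. The groups below are a variant of those in
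\cite[\S4.3]{Aka12}.

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $k$ be a real quadratic field in which the distinct primes $p_1,\dots,p_n$
split. There are $2^n$ sets $S$ consisting of the Archimedean places and one
place above each $p_i$. By \cite{BMS67}, the group $\Gamma_S=\SL_3(\cO_{k,S})$
has CSP and $\wh{\Gamma_S}=\prod_{v\notin S}\SL_3(\cO_v)$. Up to isomorphism,
this completion does not depend on $S$.

Suppose that $\Gamma_S\cong\Gamma_T$, and let $p\notin\{p_1,\dots,p_n\}$. By
Proposition \ref{prop:local}(1), the two resulting actions of $\Gamma_S$ on
$\fg=\mathfrak{sl}_3(k)$ become isomorphic over $\bQ_p$. The linear equations for
an intertwining map have rational coefficients, so there is an invertible
$\bQ$-linear intertwining map $t\colon\fg\to\fg$. By Lemma \ref{lem:adjoint}(3),
the commutant of either action is the centroid $k$. So $t$ is semilinear over
some $\alpha\in\operatorname{Gal}(k/\bQ)$, and it carries $\fg_v$ to
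$\fg_{\alpha v}$. Lemma \ref{lem:adjoint}(2) gives $T=\alpha S$. The groups
$\Gamma_S$ thus represent at least $2^{n-1}$ isomorphism classes.
\end{proof}

\section{The index within a fixed group}\label{sec:index}

For compact $p$-adic Lie groups with semisimple Lie algebra, the conclusion of
the next proposition is due to Noseda, Snopce and Serre \cite{NSS20}. We reduce
to that case by dividing out the large primes, a device familiar from Wielandt's
work on finite groups, and we include the short argument for it.

\begin{prop}\label{prop:index}
Let $\Gamma\in\cA$ have CSP, and let $P$ be a profinite group with an open
subgroup isomorphic to $\wh\Gamma$. Then isomorphic open subgroups of $P$ have
the same index.
\end{prop}

\begin{proof}
Let $\varphi\colon U\to V$ be an isomorphism of open subgroups. Replacing $U$ by
an open subgroup, and $V$ by its image, does not change the ratio of the indices.
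So we may assume that $U$ and $V$ lie in the group $K$ of \eqref{eq:K}. Let $b$
be the larger of $[K:U]$ and $[K:V]$.

Let $N$ be the closed normal subgroup of $K$ generated by all pro-$q$ subgroups
for all primes $q>b$. Such a subgroup acts trivially on $K/U$ and on $K/V$, as
its orbits have $q$-power size. So it lies in both $U$ and $V$. Thus $U$, $V$
and $K$ have the same pro-$q$ subgroups for $q>b$, and $\varphi(N)=N$. It remains
to compare the indices of the isomorphic subgroups $U/N$ and $V/N$ of $K/N$.

Since $N\supset K_q$ for $q>b$, the group $K/N$ is a quotient of
$\prod_{q\le b}K_q$. For $q\le b$, let $Q_q\subset K/N$ be the image of an open
pro-$q$ subgroup of $K_q$. Then $\prod_{q\le b}Q_q$ is an open subgroup of $K/N$,
and after shrinking again we may assume that it contains $U/N$ and $V/N$. These
groups are then the direct products of their Sylow subgroups
$U_q,V_q\subset Q_q$, and $\varphi$ induces isomorphisms
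$\varphi_q\colon U_q\to V_q$.

The $q$-adic Lie group $Q_q$ has semisimple Lie algebra, a quotient of
$L_q^\Gamma$. The automorphism $d\varphi_q$ of this algebra preserves the
non-degenerate Killing form, so $\det d\varphi_q=\pm1$. Now $\varphi_q$
multiplies the Haar measure of $Q_q$ by $|\det d\varphi_q|_q=1$. Hence
$[Q_q:U_q]=[Q_q:V_q]$ for every $q\le b$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\Gamma\in\cA$ have CSP. By Theorem \ref{thm:over}, it suffices to show that a
given $\Delta\in\cA$ has finitely many finite-index subgroups $\Lambda$ with
$\wh\Lambda\cong\wh\Gamma$. The closure of such a $\Lambda$ in $\wh\Delta$ is an
open subgroup of index $[\Delta:\Lambda]$, isomorphic to $\wh\Lambda$. By
Proposition \ref{prop:index}, all these subgroups $\Lambda$ have the same index.
Being finitely generated, $\Delta$ has finitely many subgroups of that index.
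This proves Theorem \ref{thm:main}. \qed

\end{document}
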